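# Self-Bäcklund curves from conservation of energy and angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy, Bor and Tabachnikov constructed closed self-Bäcklund centroaffine curves from Lamé's equation and showed that they deform the circle. We give a short proof. The key fact is that if $\gamma,\delta$ are orbits in a quartic central potential with equal energy and angular momentum, then $\bar\gamma\delta$ moves along a straight line. This gives the self-Bäcklund property and the exact number of rotation numbers by elementary calculus. The winding number and the deformation theorem are read off from one product formula. We also correct two counts stated for the non-embedded curves.

## 1. The theorem

Identify the plane with $\mathbb C$ and put $[u,v]=\operatorname{Im}(\bar u v)$. A curve $\gamma$ is *centroaffine* if $[\gamma,\gamma']=1$. Our curves are $\pi$-antiperiodic, $\gamma(t+\pi)=-\gamma(t)$, and winding numbers are taken about $0$ over $[0,2\pi]$. Such a curve is *self-Bäcklund with rotation number* $\alpha\in(0,\pi)$ if $[\gamma(t),\gamma(t+\alpha)]$ is a nonzero constant. The name comes from the Bäcklund transformation of the KdV equation [6].

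Fix an integer $k\ge2$ and an odd integer $w\ge1$ coprime to $k$. For $s>0$, let $\wp,\zeta,\sigma$ be the Weierstrass functions with half-periods $\omega=\pi/(2k)$ and $\omega'=i/s$. Put
$$q=e^{2ik\omega'}=e^{-2k/s}\in(0,1),\qquad I=(\omega,\omega+\omega')\cup(0,\omega').$$
Let $a\in I$ solve
$$f(a):=a\zeta(\omega)-\omega\zeta(a)=i\omega w, \tag{1}$$
and consider Hermite's solution of Lamé's equation and its normalization:
$$X(t)=e^{-t\zeta(a)}\,\frac{\sigma(a+t+\omega')\,\sigma(\omega')}{\sigma(a+\omega')\,\sigma(t+\omega')},\qquad Y=\frac{X}{\sqrt{|X'(0)|}}. \tag{2}$$
The curve with indices $(k,m,n)$ in [2], where $m\ge0$ and $0<n<k$, is the case $w=2km+n$.

**Theorem.**

**(a)** *Equation (1) has a unique solution $a\in I$. It lies in $(\omega,\omega+\omega')$ if $w<k$ and in $(0,\omega')$ if $w>k$, and $-\wp(a)$ increases strictly with $w$. The curve $Y$ is centroaffine, $\pi$-antiperiodic and not a conic. It satisfies $Y(t+\pi/k)=e^{i\pi w/k}Y(t)$ and has winding number $w$. It is simple if and only if $w=1$.*

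**(b)** *The determinant $[Y(t),Y(t+\alpha)]$ is independent of $t$ for exactly $|k-w|-1$ values of $\alpha\in(0,\pi)$, and it is nonzero for each of them. In particular, the simple curves have exactly $k-2$ rotation numbers.*

**(c)** *The family $Y=Y_q(t)$ extends real-analytically to $(t,q)\in\mathbb R\times[0,1)$, and*
$$Y_q(t)=\frac{e^{iwt}}{\sqrt w}\bigl(1+q\,g(t)+O(q^2)\bigr),\qquad g(t)=\frac{4k\,(k\cos 2kt-iw\sin 2kt)}{k^2-w^2}. \tag{3}$$
*The first-order term vanishes nowhere and is not induced by shifts of $t$ and the action of $\mathrm{SL}_2(\mathbb R)$. The rotation numbers extend to analytic functions of $q\in[0,1)$. Their values at $q=0$ are distinct and are exactly the solutions in $(0,\pi)$ of*
$$w\sin k\alpha\,\cos w\alpha=k\cos k\alpha\,\sin w\alpha. \tag{4}$$
*In the parameter $s\ge0$ the family is smooth, and it is analytic for $s>0$. At $s=0$ all its $s$-derivatives vanish and it is not analytic.*

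For $w=1$, equation (4) is $\tan k\alpha=k\tan\alpha$, with $\pi/2$ counted as a solution when $k$ is odd. So every solution of that equation is realized by an analytic self-Bäcklund deformation of the unit circle.

### Previous work

Up to the corrections below, this is the main result of Bialy, Bor and Tabachnikov [2]. In the numbering of their arXiv version, (a) corresponds to Theorems 5 and 6, and (b) to Theorem 7. Part (c) for $w=1$ is Theorem 8 and its corollary; their $\varepsilon$ is our $q$.

Theirs is the only earlier proof I know. It follows Wegner's treatment of floating bodies [7] and has three parts.

- Sigma-function identities reduce the self-Bäcklund property to a transcendental equation. Its roots are counted in two separate cases by contour integration of $\zeta$.
- The winding number is obtained by Sturm comparison of Floquet and Dirichlet eigenfunctions.
- The deformation is obtained by resumming the lattice series for $\wp$, perturbing Floquet eigenfunctions, and passing to the limit in the transcendental equation.

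### What is new

The first part is replaced by Section 2, which uses no special functions and treats all $w$ at once. The other two parts are replaced by the product (10). No contour integration or spectral theory is needed, and no result of [2] is used. Elliptic functions enter only through three textbook facts, needed because the curves are defined by (2).

The proof covers all odd $w$ coprime to $k$, and it extends the deformation theorem to $w>1$. It also corrects two statements in the arXiv version of [2] about non-simple curves.

- Theorem 7 there asserts $k-2$ rotation numbers for all $(k,m,n)$, while its proof arrives at $k-n-1$. For $m=0$ the latter is correct. Thus the assertion of $k-2$ values is false for $m=0$, $n\ge3$; for example, $(k,m,n)=(4,0,3)$ has none. For $m\ge1$ that proof drops the term $i\pi m$ from $f(a)$, and the exact count is $(2m-1)k+n-1>k-2$. Part (b) therefore contains every true case of the assertion.
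- Theorem 6 there gives the winding number as $2k\lceil m/2\rceil+n$. The correct value is $2km+n$. The two agree for $m\le1$.

Some ingredients have antecedents. That the curves are orbits in a quartic central potential is remarked in [2, §4.1]. Lemma 1 is a centroaffine analogue of Wegner's "property of constant distance" [7], which he proves with sigma functions. Written in elliptic functions, it is a form of the functional equation behind the Calogero–Moser Lax pair [5]. Bäcklund transformations that preserve the integrals of such oscillators are constructed in [4]. None of these results is used below.

## 2. The quartic oscillator

Consider solutions $\gamma:\mathbb R\to\mathbb C$ of
$$\gamma''=p_\gamma\,\gamma,\qquad p_\gamma=A+BR,\qquad R=|\gamma|^2, \tag{5}$$
where $A$ and $B\ne0$ are real constants. Solutions are real-analytic. They conserve the angular momentum and the energy,
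$$J=[\gamma,\gamma'],\qquad E=|\gamma'|^2-AR-\tfrac12BR^2,$$
and they satisfy
$$\bar\gamma\gamma'=\tfrac12R'+iJ. \tag{6}$$
If $J\neq0$, then $\gamma$ never vanishes and $(\arg\gamma)'=J/R$.

**Lemma 1.** *If two solutions $\gamma,\delta$ of (5) have the same $J\ne0$ and the same $E$, then $u=\bar\gamma\delta$ takes its values in a straight line.*

*Proof.* Put $v=|\delta|^2-|\gamma|^2$. By (6) and its conjugate, equality of the angular momenta gives
$$\tfrac12v'=\bar\delta\delta'-\bar\gamma\gamma'=\delta\bar\delta'-\gamma\bar\gamma'.$$
Equality of the energies gives $|\delta'|^2-|\gamma'|^2=\frac12(p_\gamma+p_\delta)v$. Therefore
$$\begin{aligned}
\tfrac12u'v'&=\bar\gamma'\delta\,(\bar\delta\delta'-\bar\gamma\gamma')+\bar\gamma\delta'\,(\delta\bar\delta'-\gamma\bar\gamma')\\
&=\bar\gamma'\delta'\,v+\bigl(|\delta'|^2-|\gamma'|^2\bigr)u\\
&=\bigl(\bar\gamma'\delta'+\tfrac12(p_\gamma+p_\delta)u\bigr)v=\tfrac12u''v.
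\end{aligned}$$
If $v\not\equiv0$, then $u'/v$ equals a constant $C\in\mathbb C$ on some interval, so $u'=Cv$ everywhere by analyticity. Since $v$ is real, the claim follows. If $v\equiv0$, then (6) gives $\delta'/\delta=\gamma'/\gamma$. Hence $\delta=C\gamma$ and $u=C|\gamma|^2$ for a constant $C$. ∎

Since $[\gamma,\delta]=\operatorname{Im}u$, it remains to decide when this line is horizontal.

**Proposition 2.** *Let $\gamma$ be a $\pi$-antiperiodic solution of (5) with $J>0$, $\gamma(0)>0$ and winding number $w$ coprime to $k$. Suppose that $R$ is even with least period $\pi/k$, that its critical points are exactly $t_j=j\pi/(2k)$ for $j\in\mathbb Z$, and that $R''(t_j)\neq0$.*

*Then $[\gamma(t),\gamma(t+\alpha)]$ is constant for exactly $|k-w|-1$ values of $\alpha\in(0,\pi)$, and the constant is nonzero for each of them.*

*Proof.* From $(\arg\gamma)'=J/R$ and the evenness of $R$ we get $\gamma(-t)=\overline{\gamma(t)}$. Moreover, $\arg\gamma$ increases by the same amount on every interval $[t_j,t_{j+1}]$, so $\arg\gamma(t_j)=wt_j$. Define
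$$Q=\gamma\gamma''-\gamma'^2=\gamma^2L,\qquad L=\Bigl(\frac{\gamma'}{\gamma}\Bigr)'=\Bigl(\frac{R'}{2R}\Bigr)'-i\,\frac{JR'}{R^2}.$$

*Step 1: the total rotation of $Q$.* The function $L$ is real only at the points $t_j$, where it equals $R''/(2R)\ne0$. So $Q$ never vanishes, and $Q(0)$ is real. Let $\varphi(\alpha)$ be the continuous argument of $Q(\alpha/2)/Q(0)$ with $\varphi(0)=0$.

Between a minimum of $R$ and the next maximum, $L$ passes from the positive to the negative real axis through the lower half-plane. It then returns through the upper half-plane. Thus $\arg L$ changes by $-\pi$ on each $[t_j,t_{j+1}]$, and
$$\varphi(j\pi/k)=2wt_j-j\pi=\frac{j(w-k)}{k}\,\pi. \tag{7}$$

*Step 2: the rotation is monotone.* By (5), $Q'=\gamma\gamma'''-\gamma'\gamma''=BR'\gamma^2$. Hence
$$(\arg Q)'=\operatorname{Im}\frac{BR'}{L}=\frac{BJ\,R'^2}{|Q|^2}.$$
So $\varphi$ is strictly monotone, and $\varphi'$ vanishes only at multiples of $\pi/k$.

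*Step 3: $Q$ is the direction of the line.* Put $\beta=\alpha/2$. Lemma 1, applied to two time shifts of $\gamma$, shows that
$$u(t)=\overline{\gamma(t-\beta)}\,\gamma(t+\beta)=\gamma(\beta-t)\,\gamma(\beta+t)$$
moves along a line. This line is parallel to $u''(0)=2Q(\beta)\neq0$. So $\operatorname{Im}u$ is constant exactly when $Q(\beta)$ is real. That is,
$$[\gamma(t),\gamma(t+\alpha)]\ \text{is constant}\iff\varphi(\alpha)\in\pi\mathbb Z. \tag{8}$$
On $[0,\pi]$ the function $\varphi$ runs strictly monotonically from $0$ to $(w-k)\pi$. Thus (8) holds for exactly $|k-w|-1$ values of $\alpha\in(0,\pi)$. By (7) and coprimality, none of them is a multiple of $\pi/k$.

Finally, suppose the constant were zero for one of these values. Then $\gamma(t+\alpha)=\lambda(t)\gamma(t)$ with $\lambda$ real, and comparing angular momenta gives $\lambda^2=1$. So $\alpha$ would be a period of $R$, hence a multiple of $\pi/k$, a contradiction. ∎

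## 3. Proof of (a) and (b)

We use the following standard facts [1, 3, 8]. Write $\eta=\zeta(\omega)$, and recall that $\zeta=\sigma'/\sigma$, $\zeta'=-\wp$ and $\zeta(x+2\omega)=\zeta(x)+2\eta$.

**(W1) Reality.** Along the boundary of the rectangle $0\to\omega\to\omega+\omega'\to\omega'\to0$, the function $\wp$ is real and decreases strictly from $+\infty$ to $-\infty$. The zeros of $\wp'$ are the half-periods, and they are simple.

Consequently $P(t)=\wp(t+\omega')$ is real and even, with least period $\pi/k$. Its critical points are the $t_j$, and they are nondegenerate. For $a\in I$, the number $\wp(a)$ is real and outside the range of $P$, and $\wp'(a)$ is purely imaginary.

**(W2) Addition theorem.**
$$\zeta(x+a)-\zeta(x)-\zeta(a)=\frac{\wp'(x)-\wp'(a)}{2(\wp(x)-\wp(a))},$$
and the square of this expression is $\wp(x+a)+\wp(x)+\wp(a)$.

**(W3) Product formula.** With a factor $C\ne0$ independent of $x$,
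$$\sigma(x)=C\,e^{\eta x^2/(2\omega)-ikx}\,(1-\xi)\prod_{j\ge1}(1-q^{2j}\xi)(1-q^{2j}\xi^{-1}),\qquad \xi=e^{2ikx}.$$

**The parameter $a$.** The substitution $\rho=e^{2ika}$ maps $(\omega,\omega+\omega')$ bijectively onto $(-1,-q)$, and $(0,\omega')$ bijectively onto $(q,1)$. The logarithmic derivative of (W3) gives
$$\frac{f(a)}{i\omega}=W(\rho,q):=k\,\frac{1+\rho}{1-\rho}+2k\sum_{j\ge1}\Bigl(\frac{q^{2j}\rho}{1-q^{2j}\rho}-\frac{q^{2j}\rho^{-1}}{1-q^{2j}\rho^{-1}}\Bigr). \tag{9}$$
Clearly $W(-1,q)=0$, and $W\to+\infty$ as $\rho\uparrow1$. At $\rho=\pm q$ the sum telescopes and gives $W=k$. Also $\partial_\rho W\ne0$ on both intervals, because (W1) gives
$$f'(a)=\eta+\omega\wp(a)=\frac12\int_0^{2\omega}\bigl(\wp(a)-P(t)\bigr)\,dt\ne0.$$
So $W$ increases from $0$ to $k$ on $(-1,-q)$, and from $k$ to $\infty$ on $(q,1)$. Since $w\ne k$, this proves the existence, uniqueness and location of $a$. As $w$ increases, $a$ moves along the rectangle in the direction given in (W1), so $-\wp(a)$ increases.

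**The winding number.** Substitute (W3) into (2). Up to a constant, the exponential factors combine to $e^{tf(a)/\omega}=e^{iwt}$. So $X=F/F(0)$, where
$$F(t)=e^{iwt}\prod_{j=1,3,5,\dots}\frac{(1-q^j\rho z)(1-q^j\rho^{-1}z^{-1})}{(1-q^jz)(1-q^jz^{-1})},\qquad z=e^{2ikt}. \tag{10}$$
Since $q<|\rho|<1$, each bracket has positive real part. In particular $F(0)>0$. Summing principal logarithms shows that the infinite product has a continuous $\pi/k$-periodic logarithm. Hence $X$ has winding number $w$, and $X(t+\pi/k)=e^{i\pi w/k}X(t)$. As $w$ is odd, $X$ is $\pi$-antiperiodic.

**The equation of motion.** By (2) and (W2),
$$h:=\frac{X'}{X}=\zeta(a+t+\omega')-\zeta(t+\omega')-\zeta(a)=\frac{P'-\wp'(a)}{2(P-\wp(a))},$$
and $X''/X=h'+h^2=2P+\wp(a)$. By (W1), $2\operatorname{Re}h=P'/(P-\wp(a))$. Integrating from $X(0)=1$ gives
$$R=|X|^2=\frac{P-\wp(a)}{P(0)-\wp(a)}.$$
Thus $X$ solves (5) with $A=3\wp(a)$ and $B=2(P(0)-\wp(a))\neq0$.

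The angular momentum $J$ of $X$ is positive, because $(\arg X)'=J/R$ and $w>0$. By (6), $X'(0)=iJ$, so $Y=X/\sqrt J$ is centroaffine. It is not a conic, because $Y''/Y$ is not constant.

If $w=1$, then $\arg Y$ increases strictly by a total of $2\pi$, so $Y$ is simple. If $w>1$, it is not simple, since a Jordan curve winds at most once about any point. This proves (a).

By (W1) and the formula for $R$, the curve $X$ satisfies all hypotheses of Proposition 2. This proves (b). ∎

## 4. Proof of (c)

**The curves.** The function (9) is analytic in the region $|q|^2<|\rho|<1$, including at $q=0$. The equation $W(\rho,0)=w$ has the simple root
$$\rho_0=\frac{w-k}{w+k},\qquad 0<|\rho_0|<1.$$
For $q>0$, Section 3 shows that $W(\rho,q)=w$ has a unique real root with $q<|\rho|<1$, and that this root is simple. By the implicit function theorem, it is an analytic function $\rho(q)$ on $[0,1)$ with $\rho(0)=\rho_0$.

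The product (10) converges uniformly in a complex neighbourhood of each point $(t,q)\in\mathbb R\times[0,1)$, so $F$ is analytic there. Only the factor $j=1$ contributes to first order in $q$:
$$F=e^{iwt}\bigl(1+qg+O(q^2)\bigr),\qquad g=(1-\rho_0)z+(1-\rho_0^{-1})z^{-1}.$$
This is the function $g$ in (3).

The positive quantity $[F,F']$ is independent of $t$, so it equals its mean. Since $g$ and $g'$ have mean zero, $[F,F']=w+O(q^2)$. Hence $Y=F/\sqrt{[F,F']}$ is analytic and satisfies (3).

The function $g$ visibly has no zeros. Shifts of $t$ and the action of $\mathrm{SL}_2(\mathbb R)$ on $e^{iwt}$ produce only the frequencies $\pm w$, whereas $e^{iwt}g$ contains the frequency $w+2k$. So the infinitesimal deformation is nontrivial.

**The rotation numbers.** Form $Q$ and $\varphi$ from $F$ as in Proposition 2; rescaling the curve does not change $\varphi$. Then
$$Q=F^2\,(F'/F)'=-4k^2q\,e^{2iwt}g(t)+O(q^2).$$
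After cancelling $q$, the ratio $Q(\alpha/2)/Q(0)$ therefore extends analytically to $q=0$. Its value there is $G(\alpha)/k$, where
$$G(\alpha)=e^{iw\alpha}(k\cos k\alpha-iw\sin k\alpha)\ne0.$$
So $\varphi(\alpha,q)$ is analytic on $[0,\pi]\times[0,1)$, and (7) holds at $q=0$ by continuity. Since $G'=(w^2-k^2)e^{iw\alpha}\sin k\alpha$, we have
$$\partial_\alpha\varphi(\alpha,0)=\operatorname{Im}\frac{G'}{G}=\frac{w(w^2-k^2)\sin^2k\alpha}{|G|^2}.$$
Thus the conclusion of Step 2 also holds at $q=0$.

It follows that for every $q\in[0,1)$ and every $l=1,\dots,|k-w|-1$, the equation $|\varphi(\alpha,q)|=l\pi$ has exactly one root $\alpha_l(q)\in(0,\pi)$. By (7), this root is not a multiple of $\pi/k$, so it is simple. The implicit function theorem shows that $\alpha_l$ is analytic on $[0,1)$.

For $q>0$, the $\alpha_l(q)$ are the rotation numbers, by (8). For $q=0$, they are all the zeros of $\operatorname{Im}G$ in $(0,\pi)$, which are the solutions of (4).

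**The parameter $s$.** The function $q=e^{-2k/s}$, extended by $0$ at $s=0$, is smooth for $s\ge0$ and analytic for $s>0$. All its derivatives vanish at $s=0$. By the chain rule, the same is true of $Y$ and of the $\alpha_l$ as functions of $s$. By (3), $Y$ is not constant in $s$ near $0$, so it is not analytic there. ∎
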